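# A Homology Theory for Mock Alexander Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a bigraded homology theory for knotoids in $S^2$. Its chain complex is generated by the states of Gügümcü and Kauffman, and its Euler characteristic is their mock Alexander polynomial. We identify its extreme gradings with minimal genera of spanning surfaces. It follows that the homology detects the trivial knotoid, the knot-type knotoids, and the knotoids of height one. We also show that mock Alexander polynomials can be computed in polynomial time on any fixed surface, and are #P-hard when the genus is unbounded.

## 1. Introduction

### 1.1. Background and Motivation

Alexander obtained his polynomial from a matrix recording how the regions of a knot diagram meet its crossings. In *Formal Knot Theory* [16], Kauffman expanded the determinant as a sum over states, which match regions with crossings. Ozsváth and Szabó later found that these states generate a chain complex for knot Floer homology [19]. The passage to homology turns an estimate into an equality: the polynomial bounds the genus of a knot, and the homology determines it [20].

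Knotoids, introduced by Turaev [22], are knot diagrams with two free endpoints. Gügümcü and Kauffman [9] extended the state sum to knotoids, and to starred links and linkoids in surfaces, calling the resulting invariants *mock Alexander polynomials*. A symmetry conjectured there was proved in [5], and the Clock Theorem for knotoids in [10].

The discussion that closes [9] raises two further problems. One is to build a homology theory for knotoids from the new states. The other is to determine the complexity of the invariants, which are defined as permanents. We solve both, and we determine what the homology measures.

### 1.2. The homology and what it detects

We assign to each state a parity $\mu$ and two integers $A_+$ and $A_-$, and we define a differential on the span of the states. Its homology $\mathcal H(K)$ is an invariant of the knotoid $K$ that categorifies the mock Alexander polynomial (Theorem 1).

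A knotoid determines a theta-curve, which contains three knots: the overpass closure, the underpass closure, and an unknot. They correspond to the gradings $A_+$, $A_-$ and $A_+-A_-$. Our main result, Theorem 2, gives a geometric formula for the top and the bottom of each grading. For each of the three knots, it implies the following.

- The largest absolute value of the grading is the least genus of a Seifert surface that misses the third edge.
- The breadth of the grading is the least value of $2g+k$, over Seifert surfaces of genus $g$ meeting the third edge in $k$ points.

In particular, $K$ is knot-type exactly when $\mathcal H(K)$ is supported on the diagonal $A_+=A_-$. The homology gives the exact height whenever its support lies on one side of that diagonal.

The underlying vector space is not new. It is Juhász's sutured Floer homology [12] of the exterior of the theta-curve. Floer homology of spatial graphs was developed by Bao [1] and by Harvey and O'Donnol [11], and Bao describes its Euler characteristic by states of a graph diagram. Our Heegaard diagram adapts that of [19]; see [23] for tangles. Our use of surface decompositions follows Juhász's proof of genus detection for knots [13].

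The contribution here is the complex on the states of [9], its exact identification with the mock Alexander polynomial, and the geometric formulas for its gradings. The trivial knotoid is also known to be detected by its double branched cover [2], and Kutluay [17] has categorified Turaev's refinement of the Jones polynomial. We know of no earlier homology theory shown to detect knot-type knotoids or height one.

### 1.3. Organization of the paper

Section 2 recalls states and theta-curves, and lists the results from sutured Floer theory that we use. Section 3 constructs the homology. Section 4 studies spanning surfaces and proves the detection theorems. Section 5 treats complexity, and Section 6 describes the limits of our results.

## 2. Knotoids, states and theta-curves

### 2.1. States

A *knotoid diagram* is a generic immersion of an oriented interval in $S^2$, with over and under information at its crossings. It runs from its *tail* to its *head*. A *knotoid* is a class of diagrams under isotopy and Reidemeister moves away from the endpoints.

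A diagram with $n$ crossings has $n+1$ regions. We place a star in the region $R_*$ containing the tail. At a crossing, the corner between the two outgoing edges is *outgoing*, and the corner between the two incoming edges is *incoming*. The other two corners are *left* and *right*.

**Definition 1** ([9]). A *state* $S$ marks one corner at each crossing, so that each unstarred region contains exactly one marker. At a crossing of sign $\epsilon$, the outgoing corner has weight $W^{\epsilon}$, the incoming corner has weight $-W^{-\epsilon}$, and the other corners have weight $1$. Write the product of the weights of the markers as $(-1)^{b(S)}W^{w(S)}$, where $b(S)$ counts incoming markers. The *mock Alexander polynomial* is
$$\nabla_K(W)=\sum_S(-1)^{b(S)}W^{w(S)}.$$

This is an invariant of knotoids, denoted $\nabla_K^\sharp$ in [9].

A *shortcut* is an embedded arc in $S^2$ from the tail to the head. The *height* $h(K)$ is the least number of interior intersections between a diagram of $K$ and a shortcut. Knotoids of height zero are called *knot-type*.

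### 2.2. Theta-curves

Lift the diagram to an embedded arc $e_0\subset S^3$. Add arcs $e_+$ and $e_-$ above and below a shortcut, and orient all three from tail to head. Their union is a theta-curve $\theta$, whose *constituent knots* are
$$K_+=e_0\cup e_+,\qquad K_-=e_0\cup e_-,\qquad K_0=e_+\cup e_-.$$
We orient $K_\pm$ along $e_0$, and $K_0$ along $e_-$. The knot $K_0$ is trivial.

We use the following results of Turaev [22]; see also [18, §2].

- The isotopy class of $\theta$ depends only on the knotoid, and products of knotoids correspond to vertex products of theta-curves.
- The height is the least number of points in which $e_0$ meets the interior of a disk bounded by $K_0$.
- A knot-type knotoid is determined by the knot $K_+=K_-$.

Let $M$ be the exterior of $\theta$. The meridians of the three edges form sutures $\gamma$. They divide $\partial M$ into two pairs of pants, $R_-$ around the tail and $R_+$ around the head. The sutured manifold $(M,\gamma)$ is balanced and irreducible, and $H_2(M)=0$. A class in $H_1(M)\cong\mathbb Z^2$ is determined by its linking numbers with $K_+$ and $K_-$.

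### 2.3. Results from sutured Floer theory

All Floer groups have coefficients in $\mathbb F=\mathbb Z/2$.

**(F1)** [12, 6] The invariant $SFH$ of a balanced sutured manifold is computed from any admissible Heegaard diagram. Every diagram is admissible if $H_2=0$. The invariant splits over $\mathrm{Spin}^c$ structures, and it has a relative $\mathbb Z/2$ grading given by the intersection signs of the generators.

**(F2)** [12, Proposition 9.18], [13, Theorem 1.4] An irreducible balanced sutured manifold is taut if and only if its $SFH$ is nonzero.

**(F3)** [13, Theorem 1.3, Lemma 3.10], [14, §§4–5] Let $(Y,\delta)$ be balanced with connected boundary. Fix a trivialization $t$ along $\partial Y$, used to define relative Chern classes. Let $Q$ be a connected decomposing surface with nonempty boundary and with no boundary component contained in $R(\delta)$. Let $(Y',\delta')$ be the result of the decomposition.

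A $\mathrm{Spin}^c$ structure $\mathfrak s$ is *outer* if some vector field representing it is nowhere equal to the negative normal of $Q$. There is a number $c(Q,t)$ such that:

- $\mathfrak s$ is outer exactly when $\langle c_1(\mathfrak s,t),[Q]\rangle=c(Q,t)$;
- $SFH(Y,\delta,\mathfrak s)=0$ when $\langle c_1(\mathfrak s,t),[Q]\rangle<c(Q,t)$.

Gluing maps $\mathrm{Spin}^c(Y',\delta')$ onto the outer structures, affinely over $H_1(Y')\to H_1(Y)$. Compatibly with this map,
$$SFH(Y',\delta')\cong\bigoplus_{\mathfrak s\text{ outer}}SFH(Y,\delta,\mathfrak s).$$
In particular, outer structures exist if every component of $(Y',\delta')$ is balanced.

**(F4)** [13, proof of Theorem 1.5] For a knot exterior with two meridional sutures, $SFH$ is the knot Floer homology $\widehat{HFK}$. Let $t_0$ be the meridional trivialization and $F$ a Seifert surface. Then $\frac12\langle c_1(\mathfrak s,t_0),[F]\rangle$ is the Alexander grading, and $c(F,t_0)=-2g(F)$.

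**(F5)** [7, Lemma 0.7], [14, §2] In a taut sutured manifold, every nonzero class in $H_2(Y,\partial Y)$ is represented by a *groomed* surface $Q$ giving a taut decomposition. Groomed means that $Q$ meets each component $V$ of $R(\delta)$ either in parallel closed curves, or in arcs that cross each component of $\partial V$ always with the same sign. When the manifold has a suture, closed components of $Q$ can be discarded without losing tautness [7, Lemma 0.4].

## 3. The homology of a knotoid

### 3.1. Signs of states

Number the crossings and the unstarred regions, so that a state $S$ defines a permutation $\sigma_S$. The next lemma is proved by Kasteleyn's method, applied to classical knots in [3].

**Lemma 1.** *The sign $\operatorname{sgn}(\sigma_S)(-1)^{b(S)}$ does not depend on $S$.*

*Proof.* Assume $n\ge1$. Let $\Gamma\subset S^2$ be the bipartite graph with a vertex for each crossing and each region, and an edge for each corner. The faces of $\Gamma$ correspond to the edges of the diagram:

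- An edge between crossings gives a face with four sides, exactly one of which is an incoming corner.
- The edge at the head gives a face with two sides, neither of which is incoming.
- The edge at the tail gives a face with $R_*$ as a vertex.

States are the perfect matchings of $\Gamma-R_*$. Any two differ along disjoint cycles, so it suffices to switch a state along one cycle $Z$, of length $2l$.

Consider the disk bounded by $Z$ that does not contain $R_*$. Suppose it has $v$ interior vertices, $r$ interior edges and $f$ faces, of which $f_4$ have four sides. The interior vertices are matched among themselves, so $v$ is even. From
$$v-r+f=1,\qquad 2f+2f_4=2r+2l$$
we get $f_4=l+v-1$.

Count incoming sides face by face. Interior edges are counted twice, so the number of incoming corners on $Z$ is congruent to $f_4\equiv l-1$ modulo $2$. The switch therefore multiplies $(-1)^b$ by $(-1)^{l-1}$. It also multiplies $\sigma_S$ by an $l$-cycle, which has the same sign. ∎

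Thus a state sum with arbitrary corner weights is a determinant, up to sign. To form the matrix, negate the incoming weights, and add the weights of corners that have the same crossing and region.

**Lemma 2.** *For every knotoid, $\nabla_K(-1)=1$ and $\nabla_K'(-1)=0$.*

*Proof.* Changing a crossing $c$ from negative to positive adds $(W-W^{-1})Z(W)$ to the polynomial. Here $Z$ is the state sum in which the incoming and outgoing corners at $c$ have weight $1$, and the other two corners at $c$ have weight $0$.

By Lemma 1, $Z(-1)$ is, up to sign, the determinant of the following linear system. There is one unknown $\omega$ for each region, with $\omega(R_*)=0$, and the equations are
$$\omega_{\rm out}=\omega_{\rm in}\ \text{ at }c,\qquad \omega_{\rm left}+\omega_{\rm right}=\omega_{\rm out}+\omega_{\rm in}\ \text{ at every other crossing.}$$

Consider the loop of the diagram running from its first visit to $c$ to its second. The winding numbers of this loop about the regions, normalized to vanish on $R_*$, form a nonzero solution. Hence $Z(-1)=0$, and crossing changes preserve $\nabla_K$ modulo $(W+1)^2$.

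Crossing changes make any diagram descending. A descending diagram is trivial: it lifts to a monotone arc, which can be straightened level by level, allowing rotation about the endpoints. The trivial knotoid has polynomial $1$. ∎

### 3.2. Gradings of states

Let $a_+(S)$ count the markers lying to the right of the under-strand at their crossing. Let $a_-(S)$ count those lying to the left of the over-strand. A single marker contributes to $(a_+,a_-)$ as follows.

| crossing | outgoing | incoming | left | right |
|---|---|---|---|---|
| positive | $(1,1)$ | $(0,0)$ | $(0,1)$ | $(1,0)$ |
| negative | $(0,0)$ | $(1,1)$ | $(0,1)$ | $(1,0)$ |

In particular, $a_++a_-=w+n$.

**Definition 2.** Put $\mu(S)=b(S)+w(S)\bmod 2$, and
$$A_\pm(S)=a_\pm(S)-\sum_{S'}(-1)^{\mu(S')}a_\pm(S'),\qquad A_0=A_+-A_-.$$
We write $A_C$ for the grading with the same subscript as the constituent knot $C$.

Since $\sum_S(-1)^{\mu(S)}W^{w(S)}=\nabla_K(-W)$, Lemma 2 gives $\sum(-1)^\mu=1$ and $\sum(-1)^\mu w=0$. Therefore
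$$\sum_S(-1)^{\mu(S)}=1,\qquad \sum_S(-1)^{\mu(S)}A_C(S)=0,\qquad A_++A_-=w. \tag{3.1}$$

### 3.3. A chain complex on the states

Let $N$ be a regular neighborhood in $S^3$ of the universe of the diagram, that is, its underlying graph. Then $\Sigma=\partial N$ has genus $n$. The sphere $S^2$ cuts $\Sigma$ into an upper half $\Sigma_+$ and a lower half $\Sigma_-$, along one curve $\alpha_R$ for each region $R$. Discard the curve of $R_*$.

At each crossing $c$, take a disk in $N$ separating the over-strand from the under-strand, and let $\beta_c$ be its boundary. This curve visits the four corners in cyclic order. It crosses the two halves of the under-strand along arcs in $\Sigma_+$, and the two halves of the over-strand along arcs in $\Sigma_-$.

Finally, place a point $z_0$ on the discarded curve, at the tip of the tail. Place points $z_\pm\in\Sigma_\pm$ directly above and below the head.

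**Lemma 3.** *The surface $\Sigma$, punctured at $z_0,z_+,z_-$, together with the curves $\alpha_R$ and $\beta_c$, is a Heegaard diagram for $(M,\gamma)$. Its generators are the states, and:*

1. *their intersection signs are $(-1)^\mu$, up to one overall sign;*
2. *differences of $A_\pm$ are the linking numbers of differences of $\mathrm{Spin}^c$ structures with $K_\pm$, up to a sign fixed by conventions;*
3. *filling one puncture gives a diagram for a constituent knot $C$, in which the Alexander grading is $\pm A_C$.*

*Proof.* Place the head vertex of $\theta$ inside $N$, and the tail vertex in $R_*$ just outside $N$. Each edge $e_i$ then crosses $\Sigma$ once, at $z_i$.

The disks bounded by the $\beta_c$ miss $\theta$ and cut $N$ into a ball containing an unknotted tripod. The unstarred regions do the same for the exterior of $N$. This proves the first assertion, and shows that filling $z_i$ gives a diagram for the knot that omits $e_i$. The points of $\alpha_R\cap\beta_c$ are the corners of $R$ at $c$, so the generators are the states.

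(1) Orient the $\alpha$ curves as boundary components of $\Sigma_+$. The curve $\beta_c$ alternately enters and leaves $\Sigma_+$. We may therefore orient it so that its intersection signs are positive at the left and right corners and negative at the other two. A state then has sign $\operatorname{sgn}(\sigma_S)(-1)^{w(S)}$. Now apply Lemma 1.

(2) The closed surface with its curves is a Heegaard diagram for $S^3$, so any two states $S,S'$ are connected by a domain $\phi$. Let $\tau_\pm$ be the path in $\Sigma_\pm$ that follows the knotoid from $z_0$ to $z_\pm$. It misses the $\alpha$ curves. The difference of multiplicities $n_{z_0}(\phi)-n_{z_\pm}(\phi)$ is, up to a fixed sign, the intersection number of $\tau_\pm$ with $\partial\phi$.

An upper arc of $\beta_c$ meets $\tau_+$ once and misses $\tau_-$. Moving a marker along it from the left of the under-strand to the right raises $a_+$ by one and preserves $a_-$.

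A lower arc meets $\tau_-$ once and misses $\tau_+$. Moving a marker along it from the left of the over-strand to the right lowers $a_-$ by one and preserves $a_+$. Its intersection sign is opposite to that of the upper arc, since $\Sigma_+$ and $\Sigma_-$ project to $S^2$ with opposite orientations.

Summing over the crossings gives
$$n_{z_0}(\phi)-n_{z_\pm}(\phi)=\eta\,\bigl(A_\pm(S)-A_\pm(S')\bigr), \tag{3.2}$$
with the same universal sign $\eta$ in both cases. Up to a fixed sign, the left side is the linking number in (2).

(3) In a doubly pointed diagram, differences of Alexander gradings are differences of multiplicities at the two basepoints. By (3.2), the Alexander grading is $\pm A_C$ plus a constant. Its signed sum over the generators vanishes, because the Alexander polynomial is symmetric. By (3.1), the constant is zero. ∎

**Definition 3.** Give the $\mathbb F$-vector space spanned by the states the sutured Floer differential of this diagram. The *homology of the knotoid*, $\mathcal H(K)$, is the homology of this complex.

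By Lemma 3, the differential preserves $A_+$ and $A_-$ and changes $\mu$. Write $\mathcal H_\mu(K;i,j)$ for the summand with $(A_+,A_-)=(i,j)$, and put
$$\chi_K(x,y)=\sum_{\mu,i,j}(-1)^\mu\dim\mathcal H_\mu(K;i,j)\,x^iy^j .$$

**Theorem 1.** *The graded vector space $\mathcal H(K)$ is an invariant of knotoids in $S^2$, and*
$$\nabla_K(W)=\chi_K(-W,-W).$$
*If $K$ is knot-type, then $\mathcal H(K)\cong\widehat{HFK}(K_+)$, and $A_+=A_-$ is the Alexander grading.*

*Proof.* By Lemma 3 and (F1), $\mathcal H(K)=SFH(M,\gamma)$ is an invariant up to shifts of $\mu$, $A_+$ and $A_-$. By (3.1), we have $\chi_K(1,1)=1$, and both partial derivatives of $\chi_K$ vanish at $(1,1)$. These conditions determine the shifts.

Again by (3.1), a state contributes $(-1)^{b+w}(-W)^w=(-1)^bW^w$ to $\chi_K(-W,-W)$. This proves the formula.

If the head lies in $R_*$, then $z_+$ and $z_-$ lie in the same component of the complement of the curves. The complex is then the knot Floer complex of $K_+$, and (3.2) and (3.1) give $A_+=A_-$. The sign in Lemma 3(3) is immaterial, by the symmetry of knot Floer homology. ∎

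**Remark 1.** The difference $a_+-a_-$ counts right markers minus left markers. Hence $\chi_K(-WD,-WD^{-1})$ is the two-variable *planar potential* from the appendix of [9], up to a power of $D$ and the choice between $D$ and $D^{-1}$.

**Example 1.** Remove one underpass from the standard diagram of the positive trefoil. The result is a knotoid $B$ with two crossings and three states.

| markers | weight | $(A_+,A_-)$ | $\mu$ |
|---|---|---|---|
| outgoing, outgoing | $W^2$ | $(1,1)$ | $0$ |
| outgoing, right | $W$ | $(1,0)$ | $1$ |
| right, incoming | $-W^{-1}$ | $(0,-1)$ | $0$ |

The bigradings are distinct, so the differential vanishes and $\chi_B=xy-x+y^{-1}$. This gives $\nabla_B=W^2+W-W^{-1}$, as in [9]. The specializations $\chi_B(x,1)=1$ and $\chi_B(1,y)=y-1+y^{-1}$ are the Alexander polynomials of the unknot $B_+$ and the trefoil $B_-$.

## 4. Spanning surfaces and detection

### 4.1. Signed genera

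Fix a constituent knot $C$, with exterior $X$. The remaining edge meets $X$ in a properly embedded arc $e$, oriented from tail to head.

**Definition 4.** A *spanning surface* is a compact, connected, oriented surface $F$, properly embedded in $X$ and transverse to $e$. Its boundary is required to be a single longitude, oriented like $C$, that meets each meridian once and misses the ends of $e$.

These are the parts in $X$ of Seifert surfaces for $C$ in general position. Let $p(F)$ and $q(F)$ count the positive and negative intersections of $e$ with $F$. The *signed genera* are
$$g^+(C)=\min_F\bigl(g(F)+p(F)\bigr),\qquad g^-(C)=\min_F\bigl(g(F)+q(F)\bigr).$$

Two operations on spanning surfaces will be useful.

- *Twisting.* Slide $\partial F$ along a meridian past an end of $e$. This adds one intersection, of whichever sign we choose, and preserves the genus.
- *Tubing.* If both signs occur, some two consecutive intersections along $e$ have opposite signs. Tube $F$ along the arc between them. This raises $g$ by one and lowers both $p$ and $q$ by one.

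By first twisting and then tubing, we obtain
$$g^+=\min\{g(F):p(F)=0\},\qquad g^-=\min\{g(F):q(F)=0\}. \tag{4.1}$$

The next proposition shows that the two minima in Definition 4 are attained simultaneously. Linov [18] proved the corresponding statement for spanning disks of $K_0$. Our proof uses Kakimizu's method of cutting and pasting in the infinite cyclic cover [15].

**Proposition 1.** *Some spanning surface satisfies both $g+p=g^+$ and $g+q=g^-$. The least genus of a spanning surface disjoint from $e$ is $\max(g^+,g^-)$.*

*Proof.* For $m\in\mathbb Z$, let $x(m)$ be the minimum of $g+p$ over spanning surfaces with $p-q=m$. Twisting shows that $x(m)$ is defined and that
$$0\le x(m+1)-x(m)\le1.$$
We claim that $x$ is convex.

Choose $F_1$ and $F_2$ realizing $x(m+1)$ and $x(m-1)$. Take them in general position with respect to each other and to $e$, with as few closed curves of intersection as possible. A closed surface in $X$ has algebraic intersection zero with $e$, since it separates $X$ and both ends of $e$ lie on the connected surface $\partial X$.

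No intersection curve bounds a disk in either surface that misses $e$. Otherwise, compress the other surface along an innermost such disk, and discard any closed component. This preserves $p-q$, does not increase $g+p$, and removes an intersection curve, which is a contradiction.

In the infinite cyclic cover of $X$, the lifts of $F_i$ define an integer-valued level function $f_i$. It rises by one on crossing a lift positively, and also under the generating deck transformation. Lift $e$, and normalize so that $(f_1,f_2)=(0,1)$ at its initial point. At its terminal point, $(f_1,f_2)=(m+1,m)$.

The functions $\max(f_1,f_2)$ and $\min(f_1,f_2)$ also rise by one under the deck transformation. Their jump sets project to embedded oriented surfaces $F'$ and $F''$, whose corners we round. Each of them meets every meridian of $\partial X$ once, and has algebraic intersection $m$ with $e$.

Together, $F'$ and $F''$ are obtained from $F_1\sqcup F_2$ by exchanging sheets along some of the intersection curves and arcs. Hence the quantity
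$$\xi=\tfrac12(1-\chi)+p,$$
which equals $g+p$ on a spanning surface, satisfies
$$\xi(F')+\xi(F'')=x(m+1)+x(m-1).$$

Neither new surface has a sphere component missing $e$. Indeed, an innermost piece of such a sphere would be a disk of the kind excluded above. Every other closed component contributes $-\chi/2+p\ge0$ to $\xi$, because a sphere meeting $e$ has a positive intersection. Discarding the closed components leaves two spanning surfaces with $p-q=m$. Thus $2x(m)\le x(m+1)+x(m-1)$, proving the claim.

By definition, $\min_m x(m)=g^+$ and $\min_m(x(m)-m)=g^-$. A convex function with these minima and with increments in $\{0,1\}$ must be
$$x(m)=\max(g^+,\,m+g^-).$$

Taking $m=g^+-g^-$ proves the first assertion. Taking $m=0$ and tubing away all intersections gives a disjoint surface of genus $\max(g^+,g^-)$. By the definition of $g^\pm$, no disjoint surface has smaller genus. ∎

### 4.2. The extreme gradings

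Maxima and minima of gradings are taken over the nonzero summands of $\mathcal H(K)$.

**Theorem 2.** *Let $K$ be a knotoid in $S^2$, let $C$ be any of its three constituent knots, and let $e$ be the remaining edge. Then, as unordered pairs,*
$$\{\max A_C,\ -\min A_C\}=\{g^+(C),\ g^-(C)\}.$$
*Consequently:*

1. *the least genus of a spanning surface disjoint from $e$ is $\max|A_C|$;*
2. *the least value of $2g(F)+|F\cap e|$ over all spanning surfaces is $\max A_C-\min A_C$.*

*Proof.* Give $X$ the two meridional sutures belonging to the edges of $C$. Then $X$ is obtained from $M$ by filling in a product tube around $e$, running from $R_-$ to $R_+$. A $\mathrm{Spin}^c$ structure $\mathfrak s$ on $M$ extends to a structure $\bar{\mathfrak s}$ on $X$, by using the direction of $e$ on the tube. On generators, this extension corresponds to filling a puncture of the Heegaard diagram.

Put
$$A(\mathfrak s)=\tfrac12\langle c_1(\bar{\mathfrak s},t_0),[F]\rangle,$$
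where $F$ is any spanning surface. By (F4) and Lemma 3, $A=\pm A_C$ on the states. We will show that
$$\min A=-g^-(C). \tag{4.2}$$

*Step 1: the outer structures.* Let $F$ be a spanning surface with $q(F)=0$, and put $Q=F\cap M$. Every intersection with $e$ is positive, so the meridional boundary components of $Q$ are oriented like the suture around $e$. The remaining boundary component meets each of $R_\pm$ in one arc. Thus $Q$ is a decomposing surface to which (F3) applies.

The surface $Q$ is nonseparating, so the decomposed manifold $M_Q$ is connected and balanced. Hence an outer structure $\mathfrak s$ exists.

On the disks $F\setminus Q$, the extended vector field is the positive normal to $F$. Therefore $\bar{\mathfrak s}$ is outer for $F$, and (F4) gives $A(\mathfrak s)=-g(F)$.

The functions $2A$ and $\langle c_1(\,\cdot\,,t),[Q]\rangle$ differ by a constant. Indeed, when a structure is changed by a class in $H_1(M)$, both change by twice its intersection number with $Q$. So (F3) gives
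$$SFH(M_Q)\cong\mathcal H(K)\big|_{A=-g(F)},\qquad \mathcal H(K)\big|_{A<-g(F)}=0. \tag{4.3}$$
By (4.1), it follows that $\min A\ge-g^-(C)$.

*Step 2: the bound is attained.* Since $\chi_K(1,1)=1$, the homology is nonzero, and $(M,\gamma)$ is taut by (F2). Apply (F5) to the class $[Q]$. We obtain a groomed surface $Q'$ without closed components that gives a taut decomposition.

The class $[Q']$ has intersection number $\pm1$ with the two meridians of $C$, and zero with the meridian of $e$. Since $Q'$ is groomed, it meets each pair of pants in a single arc, joining the two cuffs that belong to $C$. Such an arc is unique up to isotopy.

After an isotopy, $\partial Q'$ therefore consists of one curve meeting each meridian of $\partial X$ once, together with some meridians of $e$ oriented like the suture. The meridian of $e$ has infinite order in $H_1(M)$, so no component of $Q'$ is bounded by these meridians alone. Thus $Q'$ is connected.

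Capping off the meridians gives a spanning surface $F'$ with $q(F')=0$. By (F2) and (4.3), the homology is nonzero in the grading $A=-g(F')$. Since $g(F')\ge g^-(C)$, this proves (4.2).

*Step 3: the other extreme.* Reversing the orientation of $C$ negates $A$ and exchanges positive and negative intersections. The same argument then gives $\max A=g^+(C)$.

Assertions (1) and (2) follow from Proposition 1, since $2g+|F\cap e|=(g+p)+(g+q)$. ∎

### 4.3. Height and triviality

**Corollary 1.** *Put $h_1=\max A_0$ and $h_2=-\min A_0$.*

1. *We have $h(K)\ge h_1+h_2$, with equality whenever $h_1=0$ or $h_2=0$.*
2. *The knotoid is knot-type if and only if $\mathcal H(K)$ is supported on the diagonal $A_+=A_-$.*
3. *It has height one if and only if $h_1+h_2=1$.*
4. *It is trivial if and only if $\dim\mathcal H(K)=1$.*

*Proof.* The height is the least value of $|F\cap e_0|$ over spanning surfaces of genus zero for $K_0$. Theorem 2(2) gives the inequality in (1).

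If $h_1$ or $h_2$ vanishes, then one signed genus of $K_0$ vanishes. The surface in the first assertion of Proposition 1 is then a disk, and it meets $e_0$ in $h_1+h_2$ points. This proves (1).

Both $h_i$ are nonnegative by Theorem 2. If their sum is at most one, then one of them is zero. Assertions (2) and (3) follow from (1).

Suppose that $\dim\mathcal H(K)=1$. By (3.1), the generator lies in bigrading $(0,0)$. Then $K$ is knot-type by (2), and $K_+$ bounds a disk by Theorem 2. So $K$ is trivial. Conversely, the diagram without crossings has exactly one state. ∎

Taking Euler characteristics gives geometric bounds on the polynomials themselves.

**Corollary 2.** *The breadth in $D$ of the planar potential is at most $h(K)$. If $K_+$ and $K_-$ have spanning surfaces of genera $g_1$ and $g_2$, each missing its third edge, then every exponent of $\nabla_K$ lies between $-(g_1+g_2)$ and $g_1+g_2$.*

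*Proof.* Apply Theorem 2 and Corollary 1, using Remark 1 and $w=A_++A_-$. ∎

The polynomials alone cannot give Corollary 1(4). A nontrivial knot with Alexander polynomial $1$ defines a nontrivial knotoid with $\chi_K=1$.

### 4.4. Products

**Proposition 2.** *There is an isomorphism $\mathcal H(KK')\cong\mathcal H(K)\otimes\mathcal H(K')$ preserving the bigrading up to a shift. For each of the three constituent knots, both signed genera are additive under products.*

*Proof.* The sphere defining the vertex product meets the exterior in a pair of pants $Q$, whose boundary is parallel to the sutures. Decomposing along $Q$ gives the disjoint union of the exteriors for $K$ and $K'$.

Since $Q$ separates, $[Q]=0$. Outer structures exist, so by (F3) every structure is outer. This gives the isomorphism. It respects relative bigradings, because the inclusions of the two pieces identify their meridians with those of the product.

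By Theorem 2, the sum $g^++g^-$ is therefore additive. Each signed genus is subadditive, since spanning surfaces can be joined along an arc in the product sphere. Hence each is additive. ∎

**Example 2.** For the knotoid $B$ of Example 1, the signed genera of $B_0$ are $0$ and $1$ in some order. Reflecting the diagram in a great circle gives a knotoid $B'$ with these values exchanged. For each of $B$, $B'$ and $BB'$, the least genus of a Seifert surface for the constituent unknot missing $e_0$ is therefore one. So this genus, unlike the signed genera, is not additive.

## 5. The complexity of mock Alexander polynomials

In the general setting of [9], an oriented link or linkoid diagram $L$ lies in a closed, connected, oriented surface. Stars are placed on regions or on crossings, leaving equally many unstarred regions and crossings. States match these with each other, and the weights are those of Definition 1. The diagram is *tight* if all its regions are disks.

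**Theorem 3.** *For a starred diagram with $n$ crossings in a surface of genus $g$, the polynomial $\nabla_L$ can be computed in time $4^g n^{O(1)}$. If the genus is unbounded, computing $\nabla_L(1)$ is #P-hard, even for tight linkoid diagrams.*

*Proof.* The bipartite graph of unstarred crossings and regions, with one edge for each corner, embeds in the surface. The polynomial is a weighted sum over its perfect matchings. By the theorem of Galluccio–Loebl [8] and Tesler [21], such a sum is a linear combination of $4^g$ Pfaffians, each term of which can be computed in polynomial time from the embedding. This proves the first assertion.

It is #P-hard to compute the permanent of an $m\times m$ zero-one matrix $T$ with three ones in every row and column [4]. Given $T$, take $m+1$ spheres, each carrying a two-crossing Hopf link diagram. Star one crossing in each. Each of the four regions on a sphere has one corner at its unstarred crossing.

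On the $i$-th sphere, for $i\le m$, give the label $0$ to the region at the incoming corner. Label the other three regions by the columns in which row $i$ of $T$ is nonzero. On the last sphere, give all four regions the label $0$.

For each label, join the regions carrying it into a single region by a chain of tubes, respecting orientations. The resulting surface is connected, because every sphere carries the label $0$.

Through each tube, run a new open component. At each end, let it cross the boundary of the joined region once and stop immediately. Choose these components disjoint, and star all the new crossings. They cut every joined region into a disk. We obtain a tight starred linkoid diagram $L$ with $m+1$ regions and $m+1$ unstarred crossings.

At $W=1$, the incoming corners have weight $-1$ and all other corners have weight $1$. The last unstarred crossing must be matched with region $0$, and contributes $1+1+1-1=2$. The other crossings are then matched according to $T$. Thus $\nabla_L(1)=2\operatorname{per}T$. ∎

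## 6. Discussion

The generators and gradings of our complex are read directly from the diagram, but its differential counts holomorphic disks. We have not described that differential in terms of the clock moves of [10].

Corollary 1 gives the exact height when the homology lies on one side of the diagonal. When it meets both sides, it determines the minimum of $2g+|F\cap e_0|$ over all spanning surfaces, and we obtain only a lower bound for the height.

Finally, Theorem 3 applies to all starred diagrams, while the homology is constructed here only for knotoids in $S^2$. Its extension to starred diagrams in other surfaces is left open.

## References

1. Y. Bao, *Floer homology and embedded bipartite graphs*, arXiv:1401.6608.
2. A. Barbensi, D. Buck, H. A. Harrington, M. Lackenby, *Double branched covers of knotoids*, arXiv:1811.09121.
3. M. Cohen, O. T. Dasbach, H. M. Russell, *A twisted dimer model for knots*, arXiv:1010.5228.
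4. P. Dagum, M. Luby, *Approximating the permanent of graphs with large factors*, Theoret. Comput. Sci. 102 (1992).
5. J. A. Ellis-Monaghan, N. Gügümcü, L. H. Kauffman, W. Moltmaker, *The mock Alexander polynomial for knotoids and linkoids*, arXiv:2406.08253.
6. S. Friedl, A. Juhász, J. Rasmussen, *The decategorification of sutured Floer homology*, J. Topol. 4 (2011).
7. D. Gabai, *Foliations and the topology of 3-manifolds II*, J. Differential Geom. 26 (1987).
8. A. Galluccio, M. Loebl, *On the theory of Pfaffian orientations I*, Electron. J. Combin. 6 (1999).
9. N. Gügümcü, L. H. Kauffman, *Mock Alexander polynomials*, arXiv:2401.12654.
10. N. Gügümcü, L. H. Kauffman, *The clock theorem for knotoids and linkoids*, arXiv:2509.21568.
11. S. Harvey, D. O'Donnol, *Heegaard Floer homology of spatial graphs*, arXiv:1506.04785.
12. A. Juhász, *Holomorphic discs and sutured manifolds*, Algebr. Geom. Topol. 6 (2006).
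13. A. Juhász, *Floer homology and surface decompositions*, Geom. Topol. 12 (2008).
14. A. Juhász, *The sutured Floer homology polytope*, Geom. Topol. 14 (2010).
15. O. Kakimizu, *Finding disjoint incompressible spanning surfaces for a link*, Hiroshima Math. J. 22 (1992).
16. L. H. Kauffman, *Formal Knot Theory*, Princeton University Press, 1983.
17. D. Kutluay, *Winding homology of knotoids*, arXiv:2002.07871.
18. L. Linov, *Signed heights of knotoids*, arXiv:2011.07675.
19. P. Ozsváth, Z. Szabó, *Heegaard Floer homology and alternating knots*, Geom. Topol. 7 (2003).
20. P. Ozsváth, Z. Szabó, *Holomorphic disks and genus bounds*, Geom. Topol. 8 (2004).
21. G. Tesler, *Matchings in graphs on non-orientable surfaces*, J. Combin. Theory Ser. B 78 (2000).
22. V. Turaev, *Knotoids*, Osaka J. Math. 49 (2012).
23. C. Zibrowius, *Kauffman states and Heegaard diagrams for tangles*, arXiv:1601.04915.
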